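# The optimal error of pairwise statistics under non-interactive local differential privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study estimation of a quadratic form of the histogram of $n$ users over $k$ symbols, under non-interactive $\varepsilon$-local differential privacy with private coins. Ghazi, Kamath, Kumar, Manurangsi and Sealfon achieved mean squared error $O(\zeta^2\log k/(\varepsilon^2n))$, where $\zeta$ is an approximate factorization norm. They asked whether the factor $\log k$ can be removed.

We determine the optimal factor, up to absolute constants, for all $n$, $k$ and $\varepsilon\le1$. It is always $O(\sqrt{\log k})$, and this order is attained. It is constant once $\varepsilon^2n\ge\log^3k$, and this threshold is sharp. Above the threshold we characterize the optimal error of every quadratic form up to absolute constants. With public coins the same characterization holds for all $n$.

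## 1. Introduction

### The problem

Let $n,k\ge2$ and $0<\varepsilon\le1$, and put
$$m=\varepsilon^2n,\qquad L=1+\ln k.$$
User $i$ holds $x_i\in[k]$, and $h$ is the normalized histogram of the inputs. Given a symmetric matrix $W\in\mathbb R^{k\times k}$, the goal is to estimate $h^\top Wh$.

In a *private-coin protocol*, the users independently send messages $M_i\sim Q_i(\cdot\mid x_i)$, where $Q_i(\cdot\mid x)\le e^\varepsilon Q_i(\cdot\mid x')$ for all $x,x'$. An analyst computes an estimate $\widehat F$ from the messages. Define
$$R(W)=\inf_{\text{protocols}}\ \max_{x_1,\dots,x_n}\mathbb E(\widehat F-h^\top Wh)^2.$$
Define $R_{\rm pub}(W)$ in the same way, but allow the randomizers and the analyst to depend on a shared random variable independent of the inputs. Clearly $R_{\rm pub}\le R$.

We write $|\cdot|$ for the Euclidean norm and $\|W\|_\infty$ for the largest absolute entry. The factorization norm $\gamma_2(W)$ is the minimum of $\max_x|a_x|\cdot\max_y|b_y|$ over representations $W_{xy}=\langle a_x,b_y\rangle$. Put
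$$\zeta(W)=\min_V\big\{\gamma_2(V)+\sqrt m\,\|W-V\|_\infty\big\},\qquad \zeta_0(W)=\min_{c\in\mathbb R}\zeta(W-c\mathbf 1\mathbf 1^\top).$$
Then $\zeta$ is a norm and $\zeta_0\le\zeta\le\gamma_2$. The symbols $C,\lesssim,\gtrsim,\asymp$ involve only absolute constants.

### Previous results

Bell et al. [2] studied pairwise statistics in the local model. The best general bounds I know are those of Ghazi et al. [1], which are still the bounds quoted in recent work [3]:
$$\widetilde\Omega\big(\zeta(W)^2/m\big)\le R(W)\le O\big(L\,\zeta(W)^2/m\big).$$
Their lower bound comes from that of Edmonds, Nikolov and Ullman [4] for linear queries, and it loses logarithmic factors. It should be read modulo constant matrices, which have zero risk. This is why we use $\zeta_0$. Removing $L$ from the upper bound is the first open question in [1].

More is known for collision probability, $W=I$. With public coins, bounds independent of $k$ appear in [5], with $\varepsilon^4$ in place of $\varepsilon^2$, and in [6], under approximate privacy. With private coins, Issartel [7] notes that the lower bound $1/m$ matches the non-interactive upper bound of [8] up to logarithmic factors.

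### New results

Define
$$\kappa=1+\min\big\{m,\ L^{1/2},\ L^{3/4}m^{-1/4}\big\}.$$

**Theorem 1 (every matrix).** For every symmetric $W$,
$$\frac{\zeta_0(W)^2}{m}\lesssim R(W)\lesssim\kappa\,\frac{\zeta_0(W)^2}{m},\qquad R_{\rm pub}(W)\asymp\frac{\zeta_0(W)^2}{m}.$$
In particular, $R(W)\asymp\zeta_0(W)^2/m$ whenever $m\ge L^3$.

**Theorem 2 (the factor $\kappa$ is optimal).** For all $n,k,\varepsilon$ as above,
$$\sup\{R(W):W=W^\top,\ \gamma_2(W)\le1\}\asymp\min\{1,\kappa/m\}.$$

Theorem 2 has four regimes.

| Range of $m=\varepsilon^2n$ | Previous upper bound | Optimal rate |
|---|---|---|
| $m\le L^{1/2}$ | $1$ | $1$ |
| $L^{1/2}\le m\le L$ | $1$ | $L^{1/2}/m$ |
| $L\le m\le L^3$ | $L/m$ | $L^{3/4}/m^{5/4}$ |
| $m\ge L^3$ | $L/m$ | $1/m$ |

Together, the theorems show that the supremum of $R(W)/R_{\rm pub}(W)$ over nonconstant $W$ is $\asymp\kappa$.

Section 2 proves all the upper bounds. Sections 3–5 prove the lower bounds, and Section 6 gives consequences.

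### Two quoted results

Besides elementary facts about Gaussians and divergences, we use the following.

**Matrix deviation** ([9]; [10, Theorem 9.1.1]). Let $G$ be a standard Gaussian matrix with $\ell$ rows, $g$ a standard Gaussian vector, and $S$ a bounded set. Then
$$\mathbb E\sup_{w\in S}\big||Gw|-\sqrt\ell\,|w|\big|\le C\,\mathbb E\sup_{w\in S}|\langle g,w\rangle|.$$

**VC bound** ([10, Theorem 8.3.23]). For $K$ independent samples from a distribution and a class of sets of VC dimension $v\ge1$, the expected maximal difference between empirical and true probabilities is at most $C\sqrt{v/K}$.

## 2. Upper bounds

Write $W=c\mathbf 1\mathbf 1^\top+V+E$ with $\gamma_2(V)+\sqrt m\|E\|_\infty=\zeta_0(W)$. Ignoring $E$ changes the target by at most $\zeta_0(W)/\sqrt m$. Symmetrizing $V$ preserves its quadratic form and does not increase $\gamma_2$.

By scaling, it therefore suffices to prove the following for symmetric $W$ with $\gamma_2(W)\le1$:
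$$R(W)\lesssim\kappa/m,\qquad R_{\rm pub}(W)\lesssim1/m.\tag{1}$$
The estimate $0$ has error at most $1$, so (1) also gives the upper bound in Theorem 2.

Take $W_{xy}=\langle a_x,b_y\rangle$ with $|a_x|,|b_y|\le1$. Let $z_x=(z_x^+,z_x^-)$, where $z_x^\pm=(a_x\pm b_x)/2$. Define
$$[u,v]=\langle u^+,v^+\rangle-\langle u^-,v^-\rangle.$$
Then $|z_x|\le1$ and, by symmetry, $W_{xy}=[z_x,z_y]$. The target is $[\mu,\mu]$, where $\mu=\sum_xh_xz_x$.

**Private means.** We use a standard randomizer (see [11]). Given $|z|\le r$, draw a unit vector $v$ with mean $z/r$ and an independent standard Gaussian vector $g$. Flip $\operatorname{sign}\langle g,v\rangle$ with probability $1/(1+e^{\varepsilon/4})$, obtaining $\omega$. Output
$$r\sqrt{\pi/2}\,\coth(\varepsilon/8)\,\omega g.$$
This is $\varepsilon/4$-private and has mean $z$. Its one-dimensional marginals are sub-Gaussian at scale $O(r/\varepsilon)$. Averaging over the users gives their mean vector plus a noise $\xi$, where $\langle\xi,u\rangle$ is centered and sub-Gaussian with variance proxy $Cr^2|u|^2/m$. Each user can take part in four such releases.

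### 2.1 Private coins

The protocol of [1] applies a fixed random projection to the whole quadratic form. We first locate $\mu$ roughly by the projection mechanism [11, 12], and use the sketch only for the second-order remainder. Linearity of the sketch lets the analyst do this without interaction. Correcting a pilot estimate by first- and second-order terms is classical in functional estimation; see [13].

If $m<\sqrt L$, then $\kappa=1+m$ and the estimate $0$ suffices. Otherwise put
$$\delta=\min\{1,(L/m)^{1/4}\},\qquad \ell=\lceil\delta m\sqrt L\rceil,\qquad \mathcal C=\operatorname{conv}\{0,z_1,\dots,z_k\}.$$
Then $\kappa=1+\delta\sqrt L$, $\ \ell\asymp\delta m\sqrt L$, and $\sqrt L/m\le\delta^3$.

Apply matrix deviation to $S=\{w^+,w^-:w\in\mathcal C-\mathcal C\}$, for which the right-hand side is $O(\sqrt L)$. This gives a fixed matrix $A_0$ with $\ell$ rows such that $\big||A_0u|-|u|\big|\le\sigma$ on $S$, where
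$$\sigma^2\lesssim L/\ell\lesssim\frac{\sqrt L}{\delta m}\le\delta^2.\tag{2}$$
Let $Aw=(A_0w^+,A_0w^-)$. For all $w\in\mathcal C-\mathcal C$,
$$|Aw|\le|w|+2\sigma,\qquad \big|[Aw,Aw]-[w,w]\big|\le4\sigma|w|+2\sigma^2.\tag{3}$$
In particular, $|Az_x|\lesssim1$. As in [1], the fixed matrix $A$ is part of the protocol's description, and no shared randomness is used.

**Protocol.** Release four private means with independent noises:
$$Y_1=\mu+\xi_1,\quad Y_2=\mu+\xi_2,\quad Y_3=A\mu+\xi_3,\quad Y_4=A\mu+\xi_4.$$
Let $\hat\mu$ be the Euclidean projection of $Y_1$ onto $\mathcal C$. Output
$$\widehat F=2[\hat\mu,Y_2]-[\hat\mu,\hat\mu]+[Y_3-A\hat\mu,\ Y_4-A\hat\mu].$$

**Analysis.** Put $w=\mu-\hat\mu$. The projection property gives
$$|w|^2\le\langle\hat\mu-\mu,\xi_1\rangle\le2\max_x|\langle z_x,\xi_1\rangle|.$$
The right-hand side has expectation $O(\sqrt{L/m})$, and $|w|\le2$. Hence $\mathbb E|w|^2\lesssim\delta^2$.

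Since $[\mu,\mu]=2[\hat\mu,\mu]-[\hat\mu,\hat\mu]+[w,w]$, we have
$$\widehat F-[\mu,\mu]=2[\hat\mu,\xi_2]+\big([Aw,Aw]-[w,w]\big)+[Aw,\xi_3+\xi_4]+[\xi_3,\xi_4].\tag{4}$$
By independence and (3), the second moments of the four terms are at most constant multiples of
$$\frac1m,\qquad \sigma^2\delta^2+\sigma^4,\qquad \frac{\delta^2+\sigma^2}{m},\qquad \frac{\ell}{m^2}.$$
By (2), each of the last three is $O(\delta\sqrt L/m)$. This proves the first bound in (1).

### 2.2 Public coins

We may assume $m\ge1$. Since $[\mu,\mu]=|\mu^+|^2-|\mu^-|^2$, it suffices to estimate $|u|^2$ using two private means, where $u=\sum_xh_xu_x$ and $|u_x|\le1$.

Let $\ell=\lceil m\rceil$ and draw $A=G/\sqrt\ell$ publicly. For each fixed $|v|\le1$,
$$\mathbb E(|Av|-|v|)^2\le\mathbb E(\chi^2_\ell/\ell-1)^2=2/\ell.$$
Let $\tilde u_x$ be the projection of $Au_x$ onto the unit ball, and let $\tilde u=\sum_xh_x\tilde u_x$. We have $|\tilde u_x-Au_x|\le\big||Au_x|-|u_x|\big|$, so convexity gives $\mathbb E|\tilde u-Au|^2\le2/\ell$. As $|u|,|\tilde u|\le1$, it follows that
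$$\mathbb E(|\tilde u|^2-|u|^2)^2\lesssim1/\ell.$$

Release two independent private estimates of $\tilde u$ and output their inner product. Given $A$, this estimates $|\tilde u|^2$ with mean squared error $O(1/m+\ell/m^2)=O(1/m)$. This completes the proof of (1). ∎

## 3. Two facts about protocols

Fix a private-coin protocol and a reference symbol $\bot$. Define
$$\phi_{i,x}=\frac{dQ_i(\cdot\mid x)}{dQ_i(\cdot\mid\bot)}-1\in L^2(Q_i(\cdot\mid\bot)),\qquad \phi_x=\bigoplus_i\phi_{i,x}.$$
For $v\in\mathbb R^k$, write $\Phi_iv=\sum_xv_x\phi_{i,x}$ and $\Phi v=\sum_xv_x\phi_x$. Privacy gives $|\phi_{i,x}|\le e^\varepsilon-1\le2\varepsilon$, so
$$\phi_\bot=0,\qquad \|\phi_x\|^2\le4m.\tag{5}$$
Let $Q_ip$ be the law of $M_i$ when $x_i\sim p$. Its density $1+\Phi_ip$ is at least $1/e$. Therefore
$$\mathrm{KL}(Q_ip\,\|\,Q_iq)\le\chi^2(Q_ip\,\|\,Q_iq)\le e\|\Phi_i(p-q)\|^2.\tag{6}$$

The second fact passes from fixed datasets to random ones. Its proof is the tensorization of maximal correlation [14].

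**Lemma 3.** Suppose a protocol, possibly with public coins, has mean squared error at most $\alpha^2$ on every dataset. If the inputs are independent with arbitrary laws, and $F=h^\top Wh$, then
$$\mathbb E(\widehat F-\mathbb EF)^2\le9\alpha^2.$$

*Proof.* Condition on the public coins, and let $p_i$ be the law of $x_i$. By privacy, the posterior of $x_i$ given $M_i$ is at least $p_i/e$ pointwise. Consider the self-adjoint Markov operator
$$S_ig=\mathbb E\big[\mathbb E[g(x_i)\mid M_i]\mid x_i\big]$$
on $L^2(p_i)$. It equals $1/e$ times the expectation operator plus $1-1/e$ times a Markov operator preserving $p_i$. Its norm on mean-zero functions is thus at most $1-1/e$.

The same holds for $\bigotimes_iS_i$, whose eigenvalues are products of those of the $S_i$. Hence
$$\operatorname{Var}\mathbb E[F\mid M_1,\dots,M_n]\le(1-1/e)\operatorname{Var}F.$$
Every estimator of $F$ therefore has mean squared error at least $\operatorname{Var}(F)/e$. Averaging over the coins gives $\operatorname{Var}F\le e\alpha^2$. The lemma follows from the triangle inequality and $1+\sqrt e<3$. ∎

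## 4. The lower bound in Theorem 1

Fix a public-coin protocol with mean squared error at most $\alpha^2$, where $\alpha>0$. We show that $\zeta_0(W)\lesssim\alpha\sqrt m$.

Define $\phi_x$ as in Section 3, with inner products also averaged over the public coins. Then (5) still holds. By (6), the analyst's views under i.i.d. inputs from $p$ and from $q$ have KL divergence at most $e\|\Phi(p-q)\|^2$.

Under i.i.d. inputs from $p$, the mean of $h^\top Wh$ is
$$J(p)=p^\top W'p,\qquad W'_{xy}=\Big(1-\frac1n\Big)W_{xy}+\frac{W_{xx}+W_{yy}}{2n}.$$

**A modulus of continuity.** By Lemma 3, $|\widehat F-J(p)|\le9\alpha$ with probability at least $8/9$. If $\|\Phi(p-q)\|\le0.4$, Pinsker's inequality bounds the total variation distance between the views by $1/2$. This forces $|J(p)-J(q)|\le18\alpha$. Subdividing a segment gives, for all distributions $p,q$,
$$|J(p)-J(q)|\lesssim\alpha(1+\|\Phi(p-q)\|).$$

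For the point mass $\delta_y$ we have
$$J\Big(\frac{p+\delta_y}2\Big)-J\Big(\frac{q+\delta_y}2\Big)=\frac{J(p)-J(q)}4+\frac{(W'(p-q))_y}{2}.$$
Every zero-sum vector $v$ equals $\frac12\|v\|_1(p-q)$ for some distributions $p,q$. Consequently,
$$|(W'v)_y|\lesssim\alpha(\|v\|_1+\|\Phi v\|)\qquad\text{whenever }\sum_xv_x=0.$$

**Extracting a factorization.** Apply Hahn–Banach to the functional $(v,\Phi v)\mapsto(W'v)_y$, using the sum of the two norms. This gives
$$W'_{yx}=c_y+N_{yx},\qquad N_{yx}=E_{yx}+\langle g_y,\phi_x\rangle,\qquad |E_{yx}|,\ \|g_y\|\lesssim\alpha.$$
By (5), $\zeta(N)\lesssim\alpha\sqrt m$.

Put $\nu=\min\{1,\sqrt m\}$. The definition of $\zeta$ gives, for all matrices $V$ and vectors $u$,
$$\nu\|V\|_\infty\le\zeta(V),\qquad \zeta(u\mathbf 1^\top)=\zeta(\mathbf 1u^\top)\le\nu\|u\|_\infty.\tag{7}$$
Since $W'$ is symmetric, $c_y-c_1=N_{1y}-N_{y1}$. Thus (7) gives $\zeta(W'-c_1\mathbf 1\mathbf 1^\top)\le3\zeta(N)$.

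Subtract $c_1$ from all entries of both $W$ and $W'$, which preserves the relation between them. The two matrices have the same diagonal, so (7) yields
$$(1-1/n)\,\zeta(W)\le(1+1/n)\,\zeta(W').$$
Hence $\zeta_0(W)\le9\zeta(N)\lesssim\alpha\sqrt m$. This completes the proof of Theorem 1. ∎

## 5. The lower bound in Theorem 2

Fix $a=10^{-3}$ and $b=10^{-4}$. In the next proposition and its proof, $m$ need only be an upper bound on $\varepsilon^2n$. This is all that (5) requires.

**Proposition 4.** Let $K$ be an integer exceeding a sufficiently large absolute constant, and let $\Lambda=\ln K$. Suppose $\sqrt\Lambda\le m\le a\Lambda^3$, and put $s=\lceil\sqrt{m/(a\Lambda)}\rceil$. There is a symmetric $W$ on at most $K^2$ symbols, with $\gamma_2(W)\le1$, such that whenever $\varepsilon^2n\le m$,
$$R(W)\gtrsim\frac{\sqrt{\Lambda/s}}{m}.$$

*Deduction of Theorem 2.* Theorem 1 and (7), applied to $W=e_1e_1^\top$, give the lower bound $\Omega(\min\{1,1/m\})$. Let $K=\lfloor\sqrt k\rfloor$. If $K$ is bounded or $m>a\Lambda^3$, then $\kappa\lesssim1$ and this suffices.

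Otherwise $\Lambda\asymp L$. Apply Proposition 4 with $\max\{m,\sqrt\Lambda\}$ in place of $m$, and pad $W$ with zeros. For $m<\sqrt\Lambda$ this gives a constant lower bound. For $m\ge\sqrt\Lambda$, use $\sqrt{\Lambda/s}\asymp\min\{L^{1/2},L^{3/4}m^{-1/4}\}$. ∎

**Idea of the proof.** Half the users draw from $s$ hidden points with normalized sum $\theta$. The other half draw from a distribution tilted toward $\theta$, within a subspace on which the protocol has little information. We compare this with an experiment in which the two halves are decoupled. To control the nonlinear part of the tilt, we condition on several auxiliary transcripts.

Choosing the perturbation after seeing a private-coin protocol follows Acharya, Canonne and Tyagi [15]. The use of auxiliary transcripts is inspired by Babai and Kimmel [16] and by the pinning arguments of [17, 18].

### 5.1 Parameters

Set
$$d=\Big\lceil\frac mb\sqrt{\Lambda/s}\Big\rceil,\qquad \beta^2=\frac{a\Lambda}{d},\qquad T=\Big\lfloor\frac{a\Lambda s^2}{m}\Big\rfloor\ge1,\qquad \eta=K^{-1/50}.$$
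For large $K$,
$$s\le2\Lambda,\qquad \frac{s\Lambda}b\le d\le\Lambda^4,\qquad \beta^2s^2\le6b,\qquad \frac{a\Lambda}2\le\frac{Tm}{s^2}\le a\Lambda.\tag{8}$$
Only the lower bound on $d$ and the bound on $\beta s$ need comment. If $s=1$, they follow from $m\ge\sqrt\Lambda$. If $s\ge2$, then $m\ge a\Lambda s^2/4$. This gives $d\ge a(s\Lambda)^{3/2}/(4b)$ and $\beta^2s^2\le4b\sqrt{s/\Lambda}$.

The quantities $s$, $d$ and $1/\beta$ are bounded by powers of $\ln K$. They are therefore smaller than any fixed positive power of $K$ when $K$ is large. We use this without further comment.

### 5.2 A finite Gaussian configuration

Given finite sets $X,Y_1,\dots,Y_s\subset\mathbb R^d$ and $\tau=(y_1,\dots,y_s)\in\prod_jY_j$, put
$$\theta_\tau=s^{-1/2}\sum_jy_j.$$
Write $\mathbb E_x$ and $\mathbb E_\tau$ for uniform averages over $X$ and over $\prod_jY_j$.

**Lemma 5.** There are disjoint $K$-point sets $X,Y_1,\dots,Y_s$ with the following properties.

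**(a)** All their points, and all $\theta_\tau$, have norm at most $2\sqrt d$.

**(b)** $\mathbb E_x\,xx^\top\preceq2I$ and $\mathbb E_\tau\,\theta_\tau\theta_\tau^\top\succeq I/2$. Also $|\mathbb E_x\langle x,\theta_\tau\rangle|\le\eta$ for all $\tau$.

**(c)** For every $j$ and every unit vector $w$, at most a fraction $2K^{-1/3}$ of the points $y\in Y_j$ satisfy $\langle w,y\rangle>\sqrt\Lambda$.

**(d)** For every orthogonal projection $P$ of $\mathbb R^d$, there are functions $f_\tau:X\to[0,\infty)$ with $\mathbb E_xf_\tau\le2$ such that, for all $\tau,\tau'$,
$$\big|\mathbb E_xf_\tau(x)\langle x,\theta_{\tau'}\rangle-\beta\langle P\theta_\tau,\theta_{\tau'}\rangle\big|\le\eta.\tag{9}$$
Moreover, the remainders $r_\tau(x)=f_\tau(x)-1-\beta\langle x,P\theta_\tau\rangle$ satisfy
$$\mathbb E_\tau\big\|\mathbb E_x\,r_\tau(x)\psi(x)\big\|^2\le2\beta^4\,\mathbb E_x\|\psi(x)\|^2\tag{10}$$
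for every map $\psi$ from $X$ to a Hilbert space.

*Proof.* Let $\mathcal N$ be the standard Gaussian measure on $\mathbb R^d$. All $L^p$ norms in this proof refer to $\mathcal N$.

*Step 1: Gaussian identities.* Let $g_{P,\theta}$ be the density of $N(\beta P\theta,I-\beta^2P)$ with respect to $\mathcal N$, and put
$$\Delta_{P,\theta}(x)=g_{P,\theta}(x)-1-\beta\langle x,P\theta\rangle.$$
In one dimension, the density of $N(u,1-\beta^2)$ with respect to $N(0,1)$ has fourth moment
$$(1-\beta^2)^{-3/2}(1+3\beta^2)^{-1/2}\exp\big(6u^2/(1+3\beta^2)\big).$$
Thus $\|g_{P,\theta}\|_4^4\le\exp(3\beta^2d+6\beta^2|\theta|^2)$. Since $\beta^2d=a\ln K$ and $\beta^2\le1/24$, this gives
$$\|g_{P,\theta}\|_4\le K^{7a}\quad\text{if }|\theta|\le2\sqrt d,\qquad \mathbb E_{\theta\sim\mathcal N}\|g_{I,\theta}\|_4^4\le K^{15a}.\tag{11}$$

By Mehler's formula, with orthonormal Hermite polynomials $H_{\mathbf i}$,
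$$\Delta_{I,\theta}(x)=\sum_{|\mathbf i|\ge2}\beta^{|\mathbf i|}H_{\mathbf i}(\theta)H_{\mathbf i}(x).$$
Hence $\|\Delta_{I,\theta}\|_2\le\|g_{I,\theta}\|_2$, and
$$\big\|\mathbb E_{\theta\sim\mathcal N}\,\Delta_{I,\theta}\otimes\Delta_{I,\theta}\big\|_{\rm op}\le\beta^4.\tag{12}$$
Finally, $\Delta_{P,\theta}$ is the conditional expectation of $\Delta_{I,\theta}(x)$ given $Px$. This conditional expectation is a contraction of $L^2(\mathcal N)$ that does not depend on $\theta$.

*Step 2: sampling.* Draw all $(s+1)K$ points independently from $\mathcal N$. Each $\theta_\tau$, indexed by the positions of its points, then has law $\mathcal N$. The following three events each have probability $1-o(1)$ as $K\to\infty$.

First, (a) holds. It concerns at most $3K^s$ vectors, each of which fails with probability at most $e^{-d/2}$, and $d\ge s\Lambda/b$.

Second, for $H(\theta)=\theta\theta^\top$ and for $H(\theta)=\Delta_{I,\theta}\otimes\Delta_{I,\theta}$,
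$$\|\mathbb E_\tau H(\theta_\tau)-\mathbb E_{\mathcal N}H\|_{\rm HS}\le K^{-1/4}.\tag{13}$$
Indeed, $\theta_\tau$ and $\theta_{\tau'}$ are independent unless the tuples share a point, which happens for at most a fraction $s/K$ of the pairs. The expected square of the left-hand side is therefore at most $(s/K)\mathbb E_{\mathcal N}\|H\|_{\rm HS}^2$. The last expectation is at most $3d^2$ in the first case, and at most $K^{15a}$ in the second by (11). Now apply Markov's inequality.

Third, consider all intersections of two sets of the form $\{q>0\}$, where $q$ is a polynomial of degree at most two. This class has VC dimension $O(d^2)$. By the VC bound, Markov's inequality and a union bound, each of the $s+1$ empirical measures is within $K^{-1/3}$ of $\mathcal N$ on the whole class.

Fix a sample of distinct points for which all three events hold. Property (c) follows from the third event and the Gaussian tail bound $e^{-\Lambda/2}=K^{-1/2}$. The assertion about $\mathbb E_\tau\theta_\tau\theta_\tau^\top$ follows from (13). By (12), (13) and the contraction property, simultaneously for all $P$,
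$$\big\|\mathbb E_\tau\,\Delta_{P,\theta_\tau}\otimes\Delta_{P,\theta_\tau}\big\|_{\rm op}\le\beta^4+K^{-1/4}.\tag{14}$$

*Step 3: passing to $X$.* Let $\mathcal F$ consist of all $g_{P,\theta}$ with $|\theta|\le2\sqrt d$, together with all functions $c+\langle w,\cdot\rangle$ with $|c|\le1$ and $|w|\le2\sqrt d$. Every $f\in\mathcal F$ has $\|f\|_4\le K^{7a}$. Let $\bar f$ be $f$ clipped to $[-B,B]$, where $B=K^{1/20}$. We claim that
$$\big|\mathbb E_x\bar f\bar g-\mathbb E_{\mathcal N}fg\big|\le\eta\qquad(f,g\in\mathcal F).\tag{15}$$

We have $\bar f+B=\int_{-B}^B\mathbf 1\{f>u\}\,du$, and each set $\{f>u\}$ is defined by a polynomial inequality of degree at most two. The third event therefore gives
$$|\mathbb E_x\bar f\bar g-\mathbb E_{\mathcal N}\bar f\bar g|\le8B^2K^{-1/3}.$$
Also $\|f-\bar f\|_2\le\|f\|_4^2/B$, so
$$|\mathbb E_{\mathcal N}\bar f\bar g-\mathbb E_{\mathcal N}fg|\le2K^{21a}/B=2K^{-0.029}.$$
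These two bounds prove (15).

By (a), clipping does not change the affine members of $\mathcal F$ on $X$. So (15) gives the remaining assertions in (b). Take $f_\tau=\bar g_{P,\theta_\tau}$. Then (15) also gives $\mathbb E_xf_\tau\le2$, inequality (9), and
$$\big|\mathbb E_x\,r_\tau r_{\tau'}-\mathbb E_{\mathcal N}\,\Delta_{P,\theta_\tau}\Delta_{P,\theta_{\tau'}}\big|\le4\eta.$$

For any vectors $v_\tau$, the operator $\mathbb E_\tau v_\tau\otimes v_\tau$ has the same norm as the matrix $K^{-s}(\langle v_\tau,v_{\tau'}\rangle)_{\tau,\tau'}$. Changing each inner product by at most $4\eta$ changes that norm by at most $4\eta$. By (14), the operator $\mathbb E_\tau r_\tau\otimes r_\tau$ on $L^2(X)$ thus has norm at most
$$\beta^4+K^{-1/4}+4\eta\le2\beta^4.$$
This is (10) for scalar $\psi$. Summing over orthonormal coordinates gives the general case. ∎

### 5.3 The matrix and the hard inputs

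The alphabet is $\{\bot\}\sqcup X\sqcup Y_1\sqcup\dots\sqcup Y_s$, which has at most $K^2$ symbols. Set
$$W_{xy}=W_{yx}=\frac{\langle x,y\rangle}{4d}\qquad\Big(x\in X,\ y\in\bigcup_jY_j\Big),$$
and set all other entries to zero. To factor $W$, use left vectors $(x,0),(0,y)$ and right vectors $(0,x),(y,0)$, all divided by $2\sqrt d$. By (a), $\gamma_2(W)\le1$.

Fix a private-coin protocol with mean squared error at most $\alpha^2$, and let $\phi,\Phi$ be as in Section 3.

**A subspace with little information.** Define the linear map $Dw=\mathbb E_x\langle x,w\rangle\phi_x$. By (b), $|\mathbb E_x\,\psi(x)x|^2\le2\,\mathbb E_x\psi^2$ for every scalar function $\psi$. Summing over the coordinates of $\phi_x$ and using (5) gives $\|D\|_{\rm HS}^2\le8m$.

Let $P$ project onto the eigenspaces of $D^*D$ with eigenvalue at most $16m/d$. Then
$$\operatorname{rank}P\ge d/2,\qquad \|DP\|_{\rm op}\le4\sqrt{m/d}.\tag{16}$$

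**Tilted distributions.** Take $f_\tau,r_\tau$ from Lemma 5(d) for this $P$. Let $\tilde p_\tau$ give mass $f_\tau(x)/(2K)$ to each $x\in X$, and its remaining mass to $\bot$. Define $p_*$ in the same way with $f_\tau$ replaced by $1$. Then
$$\Phi(\tilde p_\tau-p_*)=\tfrac12(\beta DP\theta_\tau+\rho_\tau),\qquad \rho_\tau=\mathbb E_x\,r_\tau(x)\phi_x.$$
By (a), (16) and (10),
$$\|\beta DP\theta_\tau\|\le8\beta\sqrt m,\qquad \mathbb E_\tau\|\rho_\tau\|^2\le8\beta^4m.$$

Call $\tau$ *good* if $\|\rho_\tau\|\le8\beta\sqrt m$. At most a fraction $\beta^2/8$ of the tuples are not good. Put $p_\tau=\tilde p_\tau$ for good $\tau$, and $p_\tau=p_*$ otherwise. Then
$$u_\tau:=\Phi(p_\tau-p_*)=\tfrac12(\beta DP\theta_\tau+\rho'_\tau),\qquad \|u_\tau\|\le8\beta\sqrt m,\qquad \mathbb E_\tau\|\rho'_\tau\|^2\le8\beta^4m.\tag{17}$$
Here $\rho'_\tau=\rho_\tau$ for good $\tau$. Otherwise $\rho'_\tau=-\beta DP\theta_\tau$, whose norm is at most $\|\rho_\tau\|$.

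**The two groups.** Let $q_\tau$ be uniform on the $s$ points of $\tau$. Split the users into groups of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Suppose the first group draws independently from a distribution $p$ on $X\cup\{\bot\}$, and the second from $q_\tau$. Then
$$\mathbb E\,h^\top Wh=\lambda\,\Gamma(p,\tau),\qquad \Gamma(p,\tau)=\sum_{x\in X}p(x)\langle x,\theta_\tau\rangle,\qquad \lambda=\frac{n_1n_2}{2n^2d\sqrt s}\ge\frac1{9d\sqrt s}.\tag{18}$$
By (9) and (b),
$$\Big|\Gamma(p_{\tau'},\tau)-\frac\beta2\,\mathbf 1\{\tau'\text{ good}\}\,\langle P\theta_{\tau'},\theta_\tau\rangle\Big|\le\eta.\tag{19}$$
For large $K$ we have $\eta\le\beta d/100$. In particular, $|\Gamma(p_{\tau'},\tau)|\le3\beta d$.

Let $\Pi_\tau$ be the law of the transcript when the groups draw from $p_\tau$ and $q_\tau$.

### 5.4 Repeated transcripts reveal little about $\theta_\tau$

Draw $\tau$ uniformly. Given $\tau$, draw independent transcripts $M^{(1)},\dots,M^{(T)}$ from $\Pi_\tau$. Write $Z_t=(M^{(1)},\dots,M^{(t)})$.

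**Lemma 6.** For $0\le t\le T$, we have $\mathbb E\big|\mathbb E[\theta_\tau\mid Z_t]\big|^2\le3s\Lambda$.

*Proof.* Fix $j$, and suppose $\tau,\tau'$ differ only in coordinate $j$. By (17), (8) and (5),
$$\|\Phi(p_\tau-p_{\tau'})\|\le16\beta\sqrt m\le\sqrt m/s,\qquad \|\Phi(q_\tau-q_{\tau'})\|\le4\sqrt m/s.$$
The quantity $1+\chi^2$ is multiplicative over product measures. Thus (6) and (8) give
$$1+\chi^2(\Pi_\tau^{\otimes T}\,\|\,\Pi_{\tau'}^{\otimes T})\le\exp(17e\,Tm/s^2)\le K^{1/20}.$$
By convexity, the same bound holds when the second argument is averaged over its $j$th coordinate.

Let $\pi$ be the posterior density of $y_j$, given $Z_T$ and the other coordinates, relative to the uniform measure on $Y_j$. By Bayes' formula, $\pi$ is the likelihood ratio against this averaged law. Hence $\mathbb E\|\pi\|_{L^2(Y_j)}^2\le K^{1/20}$.

For every unit vector $w$, properties (a) and (c) and Cauchy–Schwarz give
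$$\mathbb E_{y\sim\pi}\langle w,y\rangle\le\sqrt\Lambda+2\sqrt d\,\|\pi\|_{L^2(Y_j)}\sqrt{2K^{-1/3}}.$$
Take the supremum over $w$, square, and take expectations. The expected squared norm of the posterior mean is at most
$$2\Lambda+16dK^{-1/3+1/20}\le3\Lambda.$$
Jensen's inequality now gives $\mathbb E|\mathbb E[y_j\mid Z_t]|^2\le3\Lambda$. Finally, Cauchy–Schwarz gives $|\mathbb E[\theta_\tau\mid Z_t]|^2\le\sum_j|\mathbb E[y_j\mid Z_t]|^2$. ∎

Consider the martingale $U_t=\mathbb E[u_\tau\mid Z_t]$. By (16), (17) and Lemma 6,
$$\mathbb E\|U_T\|^2\le\frac12\Big(\beta^2\cdot\frac{16m}d\cdot3s\Lambda+8\beta^4m\Big)\le\frac{28a\Lambda^2ms}{d^2}.$$
Its increments are orthogonal. We can therefore fix $t\in\{0,\dots,T-1\}$ with
$$\mathbb E\|U_{t+1}-U_t\|^2\le\frac{28a\Lambda^2ms}{Td^2}\le\frac{56\Lambda m^2}{sd^2}\le56b^2.\tag{20}$$
The last two inequalities use (8) and the definition of $d$.

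### 5.5 Two experiments

Draw $(\tau,Z_t)$ as above and put $\bar p=\mathbb E[p_\tau\mid Z_t]$. Generate one more transcript $M$ in one of two ways.

- **Experiment 1.** The groups draw from $p_\tau$ and $q_\tau$.
- **Experiment 0.** The groups draw from $\bar p$ and $q_\tau$.

**The transcripts are close.** The joint law of $Z_t$ and the second group's new messages is the same in both experiments. Reveal these first, and then reveal the first group's messages one at a time.

Let $\mathcal G_i$ be everything revealed before message $i$ of the first group. Given $\mathcal G_i$, that message has law $Q_i\mathbb E[p_\tau\mid\mathcal G_i]$ in Experiment 1, and law $Q_i\bar p$ in Experiment 0. Take all expectations in Experiment 1. The chain rule, (6) and Jensen's inequality bound the divergence between the two laws of $(Z_t,M)$:
$$\begin{aligned}
\mathrm{KL}&\le e\sum_{i\le n_1}\mathbb E\big\|\Phi_i(\mathbb E[p_\tau\mid\mathcal G_i]-\bar p)\big\|^2\\
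&\le e\sum_{i\le n}\mathbb E\big\|\Phi_i(\mathbb E[p_\tau\mid Z_t,M]-\bar p)\big\|^2
=e\,\mathbb E\|U_{t+1}-U_t\|^2.
\end{aligned}$$
By (20) and Pinsker's inequality, the total variation distance is at most $9b$.

**The targets are separated.** By (b) and (16), $\mathbb E_\tau|P\theta_\tau|^2\ge d/4$. Hence (19) gives
$$\mathbb E\,\Gamma(p_\tau,\tau)\ge\frac\beta2\Big(\frac d4-4d\cdot\frac{\beta^2}8\Big)-\eta\ge\frac{\beta d}{10}.$$

For Experiment 0, put $v=\mathbb E[\mathbf 1\{\tau\text{ good}\}P\theta_\tau\mid Z_t]$, so that $|v|\le2\sqrt d$. Average (19) over $\tau'$ drawn from the posterior given $Z_t$. Lemma 6 and $s\Lambda\le bd$ then give
$$\mathbb E\,\Gamma(\bar p,\tau)\le\frac\beta2\,\mathbb E\big\langle v,\mathbb E[\theta_\tau\mid Z_t]\big\rangle+\eta\le\beta d\sqrt{3b}+\eta\le\frac{\beta d}{20}.$$

**Conclusion.** Let $\widehat\Gamma$ be $\widehat F/\lambda$ clipped to $[-3\beta d,3\beta d]$. In either experiment, the inputs are independent given $(\tau,Z_t)$, and the corresponding value of $\Gamma$ lies in this interval. By Lemma 3 and (18), $\mathbb E\widehat\Gamma$ is within $3\alpha/\lambda$ of $\mathbb E\Gamma$ in each experiment.

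The total variation bound shows that the two values of $\mathbb E\widehat\Gamma$ differ by at most $6\beta d\cdot9b\le\beta d/40$. Therefore
$$\frac{\beta d}{20}\le\frac{6\alpha}{\lambda}+\frac{\beta d}{40}.$$
It follows that $\alpha\gtrsim\beta/\sqrt s$, and so
$$\alpha^2\gtrsim\frac{\Lambda}{ds}\gtrsim\frac{\sqrt{\Lambda/s}}m.$$
This proves Proposition 4 and Theorem 2. ∎

## 6. Consequences

**Lipschitz kernels.** Let $f:[0,1]^2\to\mathbb R$ be symmetric and $1$-Lipschitz in each argument, and let $m\ge1$. The statistic $\binom n2^{-1}\sum_{i<j}f(x_i,x_j)$ has a non-interactive private-coin estimator with mean squared error $O(1/m)$. The bound in [1] is $O(\log n/m)$.

To see this, round the inputs to a grid of $k=\lceil\sqrt m\rceil+1$ points, at a cost of $O(1/\sqrt m)$. By [1, Section 5], the resulting matrix has $\gamma_2=O(1)$ after subtracting a constant. For this $k$ we have $\kappa=O(1)$, so Theorem 1 applies. The diagonal terms change the statistic by $O(1/n)$. The rate is optimal, by Theorem 1 for $f(x,y)=|x-y|$ on $\{0,1\}$.

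**Collision probability.** Since $\gamma_2(I)=1$, collision probability and Gini's diversity index have private-coin risk $\Theta(1/m)$ whenever $m\ge L^3$.

**Two rounds suffice.** In [1], three rounds of interaction give error $O(\|W\|_\infty^2/m)$ once $m$ is polynomially large in $L$ and $\gamma_2(W)/\|W\|_\infty$. Two rounds give the same error, at the larger polynomial threshold
$$m\ge(\gamma_2(W)/\|W\|_\infty)^8L^3.$$

Normalize so that $\gamma_2(W)=1$, and release $Y_1,Y_3,Y_4$ of Section 2.1 in the first round. In the second round, broadcast $\hat\mu$. Since $|[\hat\mu,z_x]|\le\|W\|_\infty$, each user can send $[\hat\mu,z_{x_i}]$ with Laplace noise of scale $8\|W\|_\infty/\varepsilon$. Use the average of these reports in place of $[\hat\mu,Y_2]$. By (4), the mean squared error is
$$O\big(\|W\|_\infty^2/m+L^{3/4}/m^{5/4}\big)=O(\|W\|_\infty^2/m).$$

**What remains open.** For $1\ll m\ll L^3$, our results determine the worst-case private-coin risk. They determine the risk of an individual matrix only up to the factor $\kappa$.
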